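\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{IntroTheorem}{Theorem}
\renewcommand{\theIntroTheorem}{\Alph{IntroTheorem}}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\DeclareMathOperator{\osc}{osc}
\newcommand{\id}{\mathrm{id}}
\newcommand{\B}{\mathbb B}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
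\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}

\title[Random partitions and uniform ergodic theorems]
{Random partitions and a short proof of the uniform ergodic theorem
for distribution-valued fields over amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schumacher, Schwarzenberger and Veseli\'c proved a uniform ergodic theorem,
with exponential probability bounds, for monotone almost additive fields over
finitely generated amenable groups. We give a short proof which needs neither
quasi tilings nor resampling. Averaging over one random partition of the group
turns the field into an ordinary ergodic sum, and this sum is controlled by
finitely many frequencies. Beyond basic measure theory, only Hoeffding's
inequality is quoted. We also show that the almost sure statement requires a
growth condition on the F{\o}lner sequence, which is implicit in the original
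proof, and we find the optimal one.
\end{abstract}

\maketitle

\section{Introduction}

Almost additive fields with values in a Banach space are a tool for
approximating the integrated density of states uniformly in the energy.
For colorings with finitely many colors, ergodic theorems for such fields
were obtained on~$\Z^d$ in \cite{LMV}, on amenable groups with a tiling
property in \cite{LSV}, and on all countable amenable groups in \cite{PS}.
Schumacher, Schwarzenberger and Veseli\'c then admitted real-valued random
colors, assuming that the field is monotone in them. They treated $\Z^d$ in
\cite{SSV17} and finitely generated amenable groups in \cite{SSV18}.
Informally, the latter result is the following.

\begin{IntroTheorem}[\cite{SSV18}]\label{thm:A}
Let $G$ be a finitely generated amenable group, $(\Lambda_j)$ a F{\o}lner
sequence, and $\omega=(\omega_x)_{x\in G}$ a family of i.i.d.\ real random
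variables. Let $f(\Lambda,\omega)$ be an equivariant, local, monotone, bounded
and almost additive field whose values are bounded right-continuous functions
on~$\R$. Then there is a non-random function~$f^*$ such that, for each
$\delta>0$ and all large~$j$, the inequality
\[
  \Bigl\|\frac{f(\Lambda_j,\omega)}{|\Lambda_j|}-f^*\Bigr\|_\infty\le\delta
\]
holds outside an event whose probability is exponentially small
in~$|\Lambda_j|$. If $|\Lambda_j|\ge j$, the left-hand side tends to zero
almost surely.
\end{IntroTheorem}

The condition $|\Lambda_j|\ge j$ does not appear in the statement in
\cite{SSV18}, but the proof uses it. Without a condition of this kind the
almost sure assertion is false, see Appendix~\ref{sec:growth}.

The proof in \cite{SSV18} rests on the quasi tilings of Ornstein and Weiss
\cite{OW}, in the quantitative form of \cite{PS}. The survey \cite{SSV19}
presents the same approach, and we know of no other proof of the theorem.
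The recent paper \cite{KSSV} keeps the general strategy and refines the
probabilistic part, obtaining explicit concentration inequalities for
eigenvalue counting functions.

Quasi tilings cut a large set into nearly complete copies of prescribed shapes
with prescribed densities. This is more than the problem asks for.
Almost additivity applies to pieces of any shape, provided their total boundary
is small. Moreover, if the pieces come from a random partition with translation
invariant distribution, then each shape is equally likely at each location, and
no densities have to be computed. Taking the expectation over the partition
gives the following statement, in which $\tau$ denotes the shift.

\begin{IntroTheorem}\label{thm:B}
Let $f$ be an equivariant, bounded and almost additive field over a finitely
generated amenable group, and let $\delta>0$. Then there is a finite convex
combination~$\varphi$ of maps $\omega\mapsto f(A,\omega)/|A|$, with
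$A\subseteq G$ finite, such that every F{\o}lner sequence satisfies
\[
  \limsup_{j\to\infty}\,\sup_\omega\frac1{|\Lambda_j|}
  \Bigl\|f(\Lambda_j,\omega)-\sum_{x\in\Lambda_j}\varphi(\tau_x\omega)
  \Bigr\|_\infty\le\delta .
\]
\end{IntroTheorem}

The map~$\varphi$ inherits locality and monotonicity from~$f$. Thus
Theorem~\ref{thm:A} reduces to a law of large numbers for monotone functions of
a fixed finite number of colors. The precise versions of Theorems~\ref{thm:A}
and~\ref{thm:B} are Theorem~\ref{thm:main} and Proposition~\ref{prop:additive}.

\begin{Remark}
We compare the two proofs. The quasi tiling theorem and its density estimates
are replaced by Lemma~\ref{lem:partition}, which uses a single F{\o}lner set.
The resampling theorem of \cite{SSV18}, and the capacity argument which leads
back to the original probability space, disappear: an ergodic sum of a local
function splits into boundedly many sums of independent terms. The multivariate
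Glivenko--Cantelli theorem is no longer quoted, since what we need of it is
proved in Section~\ref{sec:GC}. Finally, \cite{SSV18} obtains~$f^*$ by quasi
tiling the tiles themselves. Here it exists because two events of probability
greater than~$1/2$ intersect.
\end{Remark}

Several ingredients have a history. Invariant random decompositions of amenable
groups, built from randomly placed F{\o}lner sets, appear in the work of
Benjamini, Lyons, Peres and Schramm \cite{BLPS}. The smallest label rule by
which we construct one is Broder's min-hashing \cite{Broder}. Averages over
many decompositions, namely over families of quasi tilings, are used in
\cite{PS}. The closest relative of Theorem~\ref{thm:B} is due to Brice\~no and
Iommi \cite{BI}. They approximate almost additive set maps by additive ones and
deduce ergodic theorems. Their notion of almost additivity is weaker than the
one used here, but they require the group to be residually finite. The
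reduction of monotone functions to finitely many sets is the classical
bracketing method \cite{Blum,DeHardt,Wright}, and the splitting of a dependent
sum into independent ones goes back to \cite{Hoeffding}, see also
\cite{Janson}. Our contribution is the proof of Theorem~\ref{thm:B} by a random
partition, and the resulting route to Theorem~\ref{thm:A}.

Section~\ref{sec:results} fixes the setting and states the theorem.
Section~\ref{sec:partitions} constructs the random partition. The geometric
approximation is carried out in Section~\ref{sec:additive}, the probabilistic
one in Section~\ref{sec:GC}, and Section~\ref{sec:proof} combines them.
The appendix concerns the growth condition and is not needed for the proof.

\section{Model and main results}\label{sec:results}

Let $G$ be a group generated by a finite set $S=S^{-1}$, and let $\cF$ be the
family of its non-empty finite subsets. We write $d$ for the metric of the
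Cayley graph with edges $\{x,sx\}$, $x\in G$, $s\in S$. Right translations are
isometries of~$d$. We assume that $G$ is amenable, that is, there is a
\emph{F{\o}lner sequence}: a sequence $(\Lambda_j)$ in~$\cF$ with
$|g\Lambda_j\triangle\Lambda_j|/|\Lambda_j|\to0$ for all $g\in G$.
For finite sets $W,\Lambda\subseteq G$ put
\[
  \partial_W\Lambda:=\{x\in\Lambda\mid Wx\not\subseteq\Lambda\}.
\]
We have $|\partial_W\Lambda|\le\sum_{w\in W}|w\Lambda\setminus\Lambda|$, and
$|g\Lambda\triangle\Lambda|\le2n|\partial_S\Lambda|$ if $g$ is a product of
$n$ generators. Hence
\begin{equation}\label{eq:folner}
  (\Lambda_j)\text{ is F{\o}lner}
  \iff\frac{|\partial_S\Lambda_j|}{|\Lambda_j|}\to0
  \iff\frac{|\partial_W\Lambda_j|}{|\Lambda_j|}\to0\text{ for all }W\in\cF.
\end{equation}
If $G$ is infinite, this forces $|\Lambda_j|\to\infty$, because
$\partial_W\Lambda=\Lambda$ whenever $|W|>|\Lambda|$.

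The colors form a Borel set $\cA\subseteq\R$. The space $\Omega:=\cA^G$ carries
the product $\sigma$-algebra and the shifts $(\tau_g\omega)_x:=\omega_{xg}$.
The restriction of~$\omega$ to~$\Lambda$ is written~$\omega_\Lambda$.
As in \cite{SSV18}, $\PP$ is a probability measure on~$\Omega$ subject to three
conditions.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $\PP\circ\tau_g^{-1}=\PP$ for all $g\in G$.
\item\label{M2} There is a $\sigma$-finite measure~$\mu_0$ on~$\cA$ such that,
  for every $\Lambda\in\cF$, the distribution~$\PP_\Lambda$ of~$\omega_\Lambda$
  has a density with respect to~$\mu_0^{\otimes\Lambda}$.
\item\label{M3} There is $r\ge0$ such that
  $\omega_{A_1},\dots,\omega_{A_n}$ are independent whenever the
  sets $A_1,\dots,A_n\in\cF$ have pairwise distances greater
  than~$r$.
\end{enumerate}

Let $\B$ be the Banach space of bounded right-continuous functions $\R\to\R$
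with the supremum norm~$\|\cdot\|$. Colorings, vectors and elements of~$\B$ are
ordered pointwise. A map is \emph{isotone} if it preserves the order and
\emph{antitone} if it reverses it.

\begin{Definition}\label{def:admissible}
A \emph{boundary term} is a map $b\colon\cF\to[0,\infty)$ such that
$b(\Lambda)\le D|\Lambda|$ for some $D>0$ and all $\Lambda\in\cF$, and
$b(\Lambda_j)/|\Lambda_j|\to0$ along every F{\o}lner sequence. A field
$f\colon\cF\times\Omega\to\B$ is \emph{admissible} with boundary term~$b$ if,
for all $\Lambda\in\cF$, $\omega\in\Omega$ and $g\in G$,
\begin{enumerate}[label=(A\arabic*)]
\item\label{A1} $f(\Lambda g,\omega)=f(\Lambda,\tau_g\omega)$;
\item\label{A2} $f(\Lambda,\omega)$ depends on~$\omega$ only
  through~$\omega_\Lambda$;
\item\label{A3} $\|f(\Lambda,\omega)-\sum_if(A_i,\omega)\|\le\sum_ib(A_i)$
  for every partition of~$\Lambda$ into sets $A_i\in\cF$;
\item\label{A4} $f(\Lambda,\cdot)$ is antitone;
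\item\label{A5} $f(\{\id\},\cdot)$ is bounded.
\end{enumerate}
\end{Definition}

We abbreviate
\[
  \bar f(\Lambda,\omega):=\frac{f(\Lambda,\omega)}{|\Lambda|}
  \qquad\text{and}\qquad
  K_f:=\sup_{\Lambda\in\cF,\,\omega\in\Omega}\|\bar f(\Lambda,\omega)\|.
\]
The partition into singletons shows that
$K_f\le D+\sup_\omega\|f(\{\id\},\omega)\|<\infty$.

\begin{Definition}
An \emph{admissible set} is a set~$\cU$ of admissible fields with a common
boundary term and with $K_\cU:=\sup_{f\in\cU}K_f<\infty$.
\end{Definition}

\begin{Theorem}\label{thm:main}
Let $G$ be a finitely generated amenable group, let $\PP$ satisfy
\ref{M1}--\ref{M3}, and let $\cU$ be an admissible set. Then there are
functions $f^*\in\B$, $f\in\cU$, such that the following holds for every
F{\o}lner sequence~$(\Lambda_j)$.
\begin{enumerate}[label=(\alph*)]
\item\label{main:a} If
\begin{equation}\label{eq:growth}
  \sum_{j=1}^\infty e^{-\alpha|\Lambda_j|}<\infty
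  \quad\text{for all }\alpha>0,
\end{equation}
then there is an event $\tilde\Omega$ with $\PP(\tilde\Omega)=1$ and
\[
  \lim_{j\to\infty}\,\sup_{f\in\cU}\|\bar f(\Lambda_j,\omega)-f^*\|=0
  \quad\text{for all }\omega\in\tilde\Omega.
\]
\item\label{main:b} For every $\delta>0$ there are $j_0\in\N$, constants
$a,c>0$ and events $\Omega_{j,\delta}$ such that, for all $j\ge j_0$,
\[
  \PP(\Omega_{j,\delta})\ge1-c\,e^{-a|\Lambda_j|}
\]
and
\[
  \|\bar f(\Lambda_j,\omega)-f^*\|\le(4K_f+6)\,\delta
  \quad\text{for all }\omega\in\Omega_{j,\delta}\text{ and all }f\in\cU.
\]
The numbers $j_0,a,c$ and the events depend on~$\cU$ only through the boundary
term. In particular, they do not depend on~$K_\cU$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The choice $\delta=\sqrt\varepsilon$ in \ref{main:b} gives
\cite[Theorem~2.5(b)]{SSV18}, where the error bound is
$(37K_\cU+47D+47)\sqrt\varepsilon$ and $a,c$ may depend on~$K_\cU$.
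Part~\ref{main:a} gives \cite[Theorem~2.5(a)]{SSV18}, with the tacit hypothesis
$|\Lambda_j|\ge j$ relaxed to~\eqref{eq:growth}. For instance,
$|\Lambda_j|/\log j\to\infty$ suffices. Every nested F{\o}lner sequence in an
infinite group is covered as well, since repetitions may be deleted.
In \cite{SSV18} the boundary term is moreover required to be translation
invariant and subadditive under unions, intersections and differences.
We do not need these properties.
\end{Remark}

\section{Random partitions of amenable groups}\label{sec:partitions}

The partition is defined on an auxiliary probability space which has nothing to
do with the colors. Its probability and expectation are denoted by $\bP$
and~$\bE$.

\begin{Lemma}\label{lem:partition}
For every $\eta>0$ there are $W\in\cF$ and a random partition of~$G$ such that,
for all $x\in G$, the cell $C(x)$ containing~$x$ has these properties:
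\begin{enumerate}[label=(\roman*)]
\item\label{P1} $C(x)\subseteq Wx$;
\item\label{P2} $C(x)$ has the same distribution as $C(\id)x$;
\item\label{P3} $\bP\bigl(Sx\not\subseteq C(x)\bigr)\le\eta$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Choose $Q\in\cF$ with $\sum_{s\in S}|Q\triangle sQ|\le\eta|Q|$, and put
$W:=QQ^{-1}$. Attach independent labels~$U_g$, uniformly distributed on
$[0,1]$, to the elements $g\in G$, and discard the null event that two labels
coincide. Let $t(x)$ be the element of $Q^{-1}x$ with the smallest label, and
set
\[
  C(x):=\{y\in G\mid t(y)=t(x)\}.
\]
If $y\in C(x)$, then $y\in Qt(y)=Qt(x)\subseteq QQ^{-1}x$, which is~\ref{P1}.
The labels $(U_{gx})_{g\in G}$ have the same distribution as $(U_g)_{g\in G}$,
and the cell of~$\id$ which they produce is $C(x)x^{-1}$. This gives~\ref{P2}.
Finally, if $t(x)\ne t(sx)$, then the smallest label on $Q^{-1}x\cup Q^{-1}sx$
is attained outside the intersection of the two sets. Its position is uniformly
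distributed on the union, so
\[
  \bP\bigl(t(x)\ne t(sx)\bigr)
  \le\frac{|Q^{-1}x\triangle Q^{-1}sx|}{|Q|}
  =\frac{|Q\triangle s^{-1}Q|}{|Q|}.
\]
Summing over $s\in S=S^{-1}$ yields~\ref{P3}.
\end{proof}

\section{Approximation via ergodic sums}\label{sec:additive}

Individual cells may be far from invariant. This does no harm, because every
boundary term is dominated by the geometric boundary, up to a small multiple of
the volume.

\begin{Lemma}\label{lem:boundary}
For every boundary term~$b$ and every $\delta>0$ there is $L>0$ such that
\[
  b(A)\le\delta|A|+L|\partial_SA|\quad\text{for all }A\in\cF.
\]
\end{Lemma}

\begin{proof}
Otherwise there are $A_n\in\cF$ with
$D|A_n|\ge b(A_n)>\delta|A_n|+n|\partial_SA_n|$ for all $n\in\N$.
Then $|\partial_SA_n|/|A_n|\le D/n$, so $(A_n)$ is a F{\o}lner sequence
by~\eqref{eq:folner}. But $b(A_n)/|A_n|>\delta$ for all~$n$, a contradiction.
\end{proof}

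\begin{Proposition}\label{prop:additive}
Given a boundary term~$b$ and $\delta>0$, take $L$ from
Lemma~\ref{lem:boundary}, and take $W$ and the random partition from
Lemma~\ref{lem:partition} with $\eta:=\delta/L$. For an admissible field~$f$
with boundary term~$b$ define
\begin{equation}\label{eq:phi}
  \varphi_f(\omega):=\bE\,\bar f(C(\id),\omega)
  =\sum_{\emptyset\ne A\subseteq W}\bP\bigl(C(\id)=A\bigr)\,\bar f(A,\omega).
\end{equation}
Then, for all $\Lambda\in\cF$ and $\omega\in\Omega$,
\[
  \Bigl\|f(\Lambda,\omega)-\sum_{x\in\Lambda}\varphi_f(\tau_x\omega)\Bigr\|
  \le2\delta|\Lambda|+L|\partial_S\Lambda|+2K_f|\partial_W\Lambda|.
\]
\end{Proposition}

\begin{proof}
Fix $\Lambda$ and~$\omega$. Every random variable below takes finitely many
values, so all expectations are finite convex combinations. Let $A$ run through
the distinct sets $C(x)\cap\Lambda$, $x\in\Lambda$, which form a partition
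of~$\Lambda$. Distributing $f(A,\omega)$ evenly over the points of~$A$ gives
\[
  \sum_Af(A,\omega)=\sum_{x\in\Lambda}\bar f(C(x)\cap\Lambda,\omega).
\]
A point $x\in\partial_SA$ lies in $\partial_S\Lambda$ or satisfies
$Sx\not\subseteq C(x)$. By Lemma~\ref{lem:partition}\ref{P3}, therefore,
$\bE\sum_A|\partial_SA|\le|\partial_S\Lambda|+\eta|\Lambda|$.
We take the expectation in~\ref{A3} and apply Lemma~\ref{lem:boundary}:
\begin{equation}\label{eq:averaged}
  \Bigl\|f(\Lambda,\omega)
    -\sum_{x\in\Lambda}\bE\,\bar f(C(x)\cap\Lambda,\omega)\Bigr\|
  \le\bE\sum_Ab(A)
  \le2\delta|\Lambda|+L|\partial_S\Lambda|.
\end{equation}
If $x\in\Lambda\setminus\partial_W\Lambda$, then
$C(x)\subseteq Wx\subseteq\Lambda$, and Lemma~\ref{lem:partition}\ref{P2}
together with~\ref{A1} shows
\[
  \bE\,\bar f(C(x)\cap\Lambda,\omega)
  =\bE\,\bar f(C(\id)x,\omega)
  =\varphi_f(\tau_x\omega).
\]
If $x\in\partial_W\Lambda$, the first and the last expression both have norm at
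most~$K_f$, so they differ by at most~$2K_f$. Inserting this
in~\eqref{eq:averaged} proves the claim.
\end{proof}

In view of~\eqref{eq:folner}, this also proves Theorem~\ref{thm:B}.

\section{Approximation via finitely many frequencies}\label{sec:GC}

We now treat the ergodic sums of all bounded antitone functions of a fixed
finite set of coordinates simultaneously. The first step is to find one finite
partition on whose elements all these functions are, on average, nearly
constant. We write $\osc_Bg:=\sup_Bg-\inf_Bg$.

\begin{Lemma}\label{lem:boxes}
Let $\mu$ be a probability measure on~$\cA^k$ which has a density with respect
to~$\mu_0^{\otimes k}$, and let $\eta>0$. Then there is a finite
partition~$\cP$ of~$\cA^k$ into non-empty Borel sets such that
\[
  \sum_{B\in\cP}\mu(B)\osc_Bg\le\eta
  \quad\text{for all antitone }g\colon\cA^k\to[-1,1].
\]
\end{Lemma}

\begin{proof}
The $\sigma$-finite measure~$\mu_0$ is equivalent to a probability
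measure~$\nu$, which we regard as a measure on~$\R$. Let $\rho$ be the density
of~$\mu$ with respect to~$\nu^{\otimes k}$. The quantile function
$q\colon(0,1)\to\R$ of~$\nu$ is non-decreasing and maps Lebesgue measure
to~$\nu$. We put $q(0):=-\infty$ and $q(1):=\infty$, and apply $q$ to vectors
coordinate by coordinate.

Fix $m\in\N$. Split $\R$ into the singletons $\{q(l/m)\}$, $l=1,\dots,m-1$,
and the open intervals which remain when these points are removed. Call a
product of $k$ such pieces a \emph{box}, and let $\cP$ consist of the non-empty
intersections of boxes with~$\cA^k$.

Passing to~$-g$, we may consider isotone $g\colon\cA^k\to[-1,1]$. The formula
\[
  g(y):=\sup\bigl(\{-1\}\cup\{g(z)\mid z\in\cA^k,\ z\le y\}\bigr)
\]
extends $g$ to an isotone map $[-\infty,\infty]^k\to[-1,1]$. Let
$h\colon\R^k\to[0,2]$ be the step function whose value on each box is the
oscillation of~$g$ on that box. Write $\one:=(1,\dots,1)$. If
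$i\in\{1,\dots,m\}^k$ and $u\in(0,1)^k$ satisfy $(i-\one)/m\le u\le i/m$, then
the whole box containing~$q(u)$ lies between $q((i-\one)/m)$ and $q(i/m)$.
Hence
\[
  \int h\,d\nu^{\otimes k}=\int_{(0,1)^k}h(q(u))\,du
  \le\frac1{m^k}\sum_{i\in\{1,\dots,m\}^k}
  \Bigl(g\bigl(q(\tfrac im)\bigr)-g\bigl(q(\tfrac{i-\one}m)\bigr)\Bigr)
  \le\frac{2k}m.
\]
For the last inequality, note that the sum telescopes along each diagonal
$i+\Z\one$, which thus contributes at most~$2$. At most $km^{k-1}$ diagonals
occur, since each enters $\{1,\dots,m\}^k$ at a point with a coordinate equal
to~$1$. For every $R>0$ we conclude that
\[
  \sum_{B\in\cP}\mu(B)\osc_Bg\le\int h\,d\mu
  \le\frac{2kR}m+2\mu(\rho>R).
\]
Choosing first~$R$ and then~$m$ large makes the right-hand side at most~$\eta$,
and neither choice depends on~$g$.
\end{proof}

We use Hoeffding's inequality \cite{Hoeffding} in the following form: if
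$Y_1,\dots,Y_n$ are independent, take values in $\{0,1\}$ and have mean~$p$,
then $|\sum_i(Y_i-p)|>\lambda$ has probability at most $2\exp(-2\lambda^2/n)$
for every $\lambda>0$. For a finitely supported measure~$\pi$ we write
$\langle\varphi,\pi\rangle:=\sum_z\pi(\{z\})\varphi(z)$.

\begin{Proposition}\label{prop:GC}
Let $W\in\cF$ and $\delta>0$. There are a finitely supported probability
measure~$\pi$ on~$\cA^W$ and constants $a,c>0$ with the following property.
For every $\Lambda\in\cF$ there is an event $\Omega(\Lambda)$ with
$\PP(\Omega(\Lambda))\ge1-c\,e^{-a|\Lambda|}$ such that
\[
  \Bigl\|\frac1{|\Lambda|}\sum_{x\in\Lambda}\varphi\bigl((\tau_x\omega)_W\bigr)
    -\langle\varphi,\pi\rangle\Bigr\|
  \le\delta\sup_{z\in\cA^W}\|\varphi(z)\|
\]
for all $\omega\in\Omega(\Lambda)$ and all bounded antitone maps
$\varphi\colon\cA^W\to\B$.
\end{Proposition}

\begin{proof}
By~\ref{M2}, Lemma~\ref{lem:boxes} applies to $\mu:=\PP_W$ and
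$\eta:=\delta/4$. Let $\cP$ be the resulting partition. Pick a point $z_B$ in
each $B\in\cP$, and let $\pi$ give the mass $\mu(B)$ to~$z_B$. With
$\kappa:=\delta/(4|\cP|)$, define
\[
  \ell_B(\omega):=\frac{|\{x\in\Lambda\mid(\tau_x\omega)_W\in B\}|}{|\Lambda|}
  \quad\text{and}\quad
  \Omega(\Lambda):=\bigcap_{B\in\cP}\bigl\{|\ell_B-\mu(B)|\le\kappa\bigr\}.
\]
Let $\omega\in\Omega(\Lambda)$ and let $g\colon\cA^W\to[-1,1]$ be antitone.
Replacing each $(\tau_x\omega)_W\in B$ by~$z_B$, and then each $\ell_B(\omega)$
by~$\mu(B)$, we find
\begin{align*}
  \Bigl|\frac1{|\Lambda|}\sum_{x\in\Lambda}g\bigl((\tau_x\omega)_W\bigr)
    -\langle g,\pi\rangle\Bigr|
  &\le\sum_{B\in\cP}\ell_B(\omega)\osc_Bg
    +\sum_{B\in\cP}|\ell_B(\omega)-\mu(B)|\\
  &\le\sum_{B\in\cP}\mu(B)\osc_Bg+3\kappa|\cP|\le\delta.
\end{align*}
To obtain the asserted norm estimate, rescale~$\varphi$ to have
$\sup_z\|\varphi(z)\|=1$ (the case $\varphi=0$ is trivial), apply this to
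$g:=\varphi(\cdot)(E)$, and take the supremum over $E\in\R$.

It remains to estimate $\PP(\Omega(\Lambda))$. The number~$\chi$ of elements
$y\in G$ with $d(Wx,Wy)\le r$, among them $y=x$, is finite and independent
of~$x$. Assigning the points of~$\Lambda$ greedily, we can therefore split
$\Lambda$ into at most~$\chi$ non-empty classes~$T$ such that $d(Wx,Wy)>r$ for
distinct $x,y\in T$. Fix such a class and $B\in\cP$, and let $Y_x$ be the
indicator of the event $\{(\tau_x\omega)_W\in B\}$. It has mean~$\mu(B)$
by~\ref{M1}. It is a function of~$\omega_{Wx}$, so the $Y_x$, $x\in T$, are
independent by~\ref{M3}. As $|T|\le|\Lambda|$, Hoeffding's inequality gives
\[
  \PP\Bigl(\Bigl|\sum_{x\in T}\bigl(Y_x-\mu(B)\bigr)\Bigr|
    >\frac{\kappa|\Lambda|}\chi\Bigr)
  \le2\exp\Bigl(-\frac{2\kappa^2}{\chi^2}|\Lambda|\Bigr).
\]
If none of these at most $\chi|\cP|$ events occurs, then $\Omega(\Lambda)$
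occurs. So we may take $a:=2\kappa^2/\chi^2$ and $c:=2\chi|\cP|$.
\end{proof}

The event $\Omega(\Lambda)$ is defined by finitely many Borel conditions, and
$\varphi$ is only evaluated at points. Hence no measurability questions arise,
even for uncountable~$\cU$.

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $G$ is finite, then \eqref{eq:growth} never holds, and \ref{main:b} is
trivially true with $a:=1$, $c:=e^{|G|}$ and empty events. So let $G$ be
infinite.

For each $\delta>0$ fix $L$, $W$ and the maps $\varphi_f$, $f\in\cU$, as in
Proposition~\ref{prop:additive}. Then fix $\pi$, $a$, $c$ and the events
$\Omega(\Lambda)$ which Proposition~\ref{prop:GC} provides for $W$
and~$\delta$. By \eqref{eq:phi}, \ref{A2} and~\ref{A4}, $\varphi_f$ is an
antitone function of~$\omega_W$ with norm at most~$K_f$. We regard it as a map
on~$\cA^W$ and put
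\[
  f_\delta:=\langle\varphi_f,\pi\rangle\in\B.
\]
None of these objects refers to the sequence~$(\Lambda_j)$.

Now let $(\Lambda_j)$ be a F{\o}lner sequence and
$\Omega_{j,\delta}:=\Omega(\Lambda_j)$, so that
$\PP(\Omega_{j,\delta})\ge1-c\,e^{-a|\Lambda_j|}$. By~\eqref{eq:folner} there
is~$j_0$ such that $L|\partial_S\Lambda_j|\le\delta|\Lambda_j|$ and
$2|\partial_W\Lambda_j|\le\delta|\Lambda_j|$ for all $j\ge j_0$. The choice of
$j_0,a,c$ and $\Omega_{j,\delta}$ has involved $\cU$ only through~$b$.
Adding the estimates of the two propositions, we get
\begin{equation}\label{eq:key}
  \|\bar f(\Lambda_j,\omega)-f_\delta\|\le(2K_f+3)\,\delta
  \quad\text{for all }j\ge j_0,\ \omega\in\Omega_{j,\delta},\ f\in\cU.
\end{equation}

Let $\delta,\delta'>0$. Since $|\Lambda_j|\to\infty$, the events
$\Omega_{j,\delta}$ and $\Omega_{j,\delta'}$ both have probability greater
than~$1/2$ for large~$j$. They then share a point~$\omega$, and
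\eqref{eq:key} gives
\[
  \|f_\delta-f_{\delta'}\|\le(2K_f+3)(\delta+\delta').
\]
As $\B$ is complete, $f^*:=\lim_{\delta\searrow0}f_\delta$ exists, and
$\|f_\delta-f^*\|\le(2K_f+3)\delta$. Like the~$f_\delta$, the function~$f^*$ is
the same for all F{\o}lner sequences. Together with~\eqref{eq:key}, this
proves~\ref{main:b}.

Under~\eqref{eq:growth}, the Borel--Cantelli lemma shows that
\[
  \tilde\Omega:=\bigcap_{n\in\N}\,\bigcup_{J\in\N}\,\bigcap_{j\ge J}
  \Omega_{j,1/n}
\]
has probability one. For $\omega\in\tilde\Omega$ and every $n\in\N$,
part~\ref{main:b} yields
\[
  \limsup_{j\to\infty}\,\sup_{f\in\cU}\|\bar f(\Lambda_j,\omega)-f^*\|
  \le\frac{4K_\cU+6}n,
\]
and \ref{main:a} follows.
\end{proof}

\appendix
\section{Necessity of the growth condition}\label{sec:growth}

In \cite[Theorem~2.5(a)]{SSV18}, almost sure convergence is asserted for
arbitrary F{\o}lner sequences. The proof of Proposition~5.4 there bounds
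$\sum_je^{-a|\Lambda_j|}$ by $\sum_je^{-aj}$, which is the step that uses
$|\Lambda_j|\ge j$. A standard Borel--Cantelli example shows that the
unrestricted assertion fails, and that \eqref{eq:growth} is the weakest
condition on the cardinalities~$|\Lambda_j|$ under which it holds.

\begin{Proposition}
Let $G$ be infinite and let $(\Lambda_j)$ be a F{\o}lner sequence with
$\sum_je^{-\alpha|\Lambda_j|}=\infty$ for some $\alpha>0$. Then there are a
F{\o}lner sequence $(\Lambda_j')$ with $|\Lambda_j'|=|\Lambda_j|$, an i.i.d.\
coloring and an admissible field~$f$ such that $\bar f(\Lambda_j',\omega)$
almost surely does not converge.
\end{Proposition}

\begin{proof}
Since $G$ is infinite, we can choose $g_1,g_2,\ldots$ inductively so that the
sets $\Lambda_j':=\Lambda_jg_j$ are pairwise disjoint. They form a F{\o}lner
sequence. Let the colors be independent with values in $\{0,1\}$ and
$\PP(\omega_x=0)=e^{-\alpha}$. The field
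\[
  f(\Lambda,\omega)(E):=|\{x\in\Lambda\mid\omega_x\le E\}|
\]
is admissible with $b=0$. The random variables
$X_j:=\bar f(\Lambda_j',\cdot)(0)$ are independent and satisfy
$\PP(X_j=1)=e^{-\alpha|\Lambda_j|}$. By the second Borel--Cantelli lemma,
almost surely $X_j=1$ for infinitely many~$j$. On the other hand,
$X_j\to e^{-\alpha}<1$ in probability, and hence almost surely along a
subsequence.
\end{proof}

For example, the proposition applies to $G=\Z$ and
$\Lambda_j=\{1,\dots,\lceil\log(j+1)\rceil\}$ with $\alpha=1$. Finite groups,
which \eqref{eq:growth} excludes, are genuine exceptions too: for the same
field and $\Lambda_j=G$, the limit is random.

\end{document}
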